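\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\SK}{\mathcal{S}_{\cK}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\PK}{\mathcal{P}^{\cK}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CatK}{\mathrm{Cat}_{\cK}}
\newcommand{\tCat}{\mathbf{Cat}}
\newcommand{\tCatK}{\mathbf{Cat}_{\cK}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tJ}{\mathbf{J}}
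\newcommand{\tM}{\mathbf{M}}
\newcommand{\tFun}{\mathbf{Fun}}
\newcommand{\tEnd}{\mathbf{End}}
\newcommand{\Spanoh}{\mathbf{Span}_{1\frac12}}
\newcommand{\Spanth}{\mathbf{Span}_{2\frac12}}
\newcommand{\oW}{\overline{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\wlim}{\operatorname{lim}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\laxlim}{laxlim}
\DeclareMathOperator{\laxcolim}{laxcolim}

\title{The Range of Categorical Ambidexterity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary set $\cK$ of small $\infty$-categories, we determine which limits of $\cK$-cocomplete $\infty$-categories are colimits.
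Limits and colimits over a space agree if and only if the space and its path spaces are built from the point by $\cK$-indexed colimits.
Lax limits and lax colimits over an $\infty$-category agree if and only if it is smooth and proper relative to $\cK$.
Both results come from a single criterion, valid for all weighted limits.
We also extend Ben-Moshe's $3$-functor on iterated spans to all spaces, under a condition on one leg of each $2$-morphism, and show that this condition is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

All categorical terms are meant homotopically, so an $n$-category is an $(\infty,n)$-category.
Given a set $\cK$ of small categories, we write $\CatK$ for the category of small categories with $\cK$-indexed colimits and functors preserving these, and $\tCatK$ for the corresponding $2$-category.

Limits and colimits over a space are known to agree for presentable categories, by Lurie \cite[\S5.5.3]{HTT} (see also \cite[Example 4.3.11]{HL}).
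Harpaz \cite{Har} proved that they agree over $m$-finite spaces for categories with $m$-finite colimits.
Ben-Moshe \cite{BM} found a common generalization.
He takes a full subcategory $\cK_0$ of the category $\Spc$ of spaces which contains the point, is closed under pullbacks, and is contained in $\cK$.
His main theorem extends $X\mapsto\tCatK^X$ to a $3$-functor on the $3$-category $\Spanth(\cK_0)$ of iterated spans, and it follows that limits and colimits in $\CatK$ agree over every $X\in\cK_0$.

In this paper we drop $\cK_0$, allow arbitrary shapes of diagrams, and obtain conditions that are necessary as well as sufficient.
The \emph{$\cK$-closure} of a class of objects is the smallest full subcategory containing it and closed under $\cK$-indexed colimits.
Let $\SK\subset\Spc$ be the $\cK$-closure of the point.
It contains every space belonging to $\cK$.

\begin{theorem}[Theorem \ref{spaces}]\label{A}
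For any $\cK$ and any space $X$, the following are equivalent.
\begin{enumerate}
\item The functors $\colim_X,\wlim_X\colon\CatK^X\to\CatK$ are equivalent.
\item For each diagram $F\colon X\to\CatK$, the categories $\colim_XF$ and $\wlim_XF$ are abstractly equivalent.
\item The space $X$ and all its path spaces $\Map_X(x,x')$ lie in $\SK$.
\end{enumerate}
\end{theorem}

We call such a space \emph{$\cK$-ambidextrous}.
No condition is placed on its higher loop spaces.
For example, $\BB S^1$ is $\cK$-ambidextrous for $\cK=\{S^1,\BB S^1\}$.
Here all spaces in $\SK$ are connected, so $\Omega^2\BB S^1\simeq\mathbb{Z}$ is not among them, and \cite{BM} does not apply even after enlarging $\cK$ by $\SK$.
In the other direction, Theorem \ref{A} shows that Harpaz's result holds for no spaces other than the $m$-finite ones.

The coherent statement also has a sharp form.
Let $S$ be a wide subcategory of $\Spc$ stable under base change.
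Let $\Spanth(\Spc;S)$ be the $3$-category whose objects are all spaces, whose $1$-morphisms are all spans, whose $2$-morphisms are the spans of spans $Z\leftarrow Q\to Z'$ with $Q\to Z$ in $S$, and whose $3$-morphisms are all maps between these.
Let $\tCat_2$ be the $3$-category of large $2$-categories.

\begin{theorem}[Theorem \ref{spans}]\label{B}
The functor $\tCatK^{(-)}\colon\Spc^\op\to\tCat_2$ extends to a $3$-functor
\[
\tCatK^{(-)}\colon\Spanth(\Spc;S)\longrightarrow\tCat_2
\]
if and only if the fibers of every map in $S$ lie in $\SK$.
The extension is then unique.
\end{theorem}

The maps with fibers in $\SK$ form such a subcategory, and restricting to $\cK_0$ recovers the main theorem of \cite{BM}.
If $\cK$ consists of the finite categories, for instance, then no admissible $\cK_0$ contains the circle, whereas Theorem \ref{B} allows all maps whose fibers are finite complexes.

Next we pass from spaces to categories.
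Call a small category $E$ \emph{$\cK$-proper} if its mapping spaces lie in $\SK$.
Call it \emph{$\cK$-smooth} if $\Map_E\colon E^\op\times E\to\Spc$ lies in the $\cK$-closure of the representable presheaves on $E\times E^\op$.
The names are borrowed from dg categories \cite{TV}.

\begin{theorem}[Theorem \ref{lax}]\label{C}
The functors $\laxcolim_E,\laxlim_E\colon\CatK^E\to\CatK$ are equivalent if and only if $E$ is $\cK$-smooth and $\cK$-proper.
\end{theorem}

Christ--Dyckerhoff--Walde \cite{CDW} proved that lax limits and lax colimits agree in $2$-categories whose hom categories have \emph{all} colimits, compatibly with composition.
Theorem \ref{C} identifies exactly which colimits are needed for a given shape.

Theorems \ref{A} and \ref{C} rest on a criterion for arbitrary weighted limits.
Write $\PK\colon\Cat\to\CatK$ for the free cocompletion.
Let $\tJ$ be a small $2$-category and $W\colon\tJ\to\tCat$ a weight.
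An endomorphism of the diagram $\PK W\colon\tJ\to\tCatK$ has \emph{rank one} if it factors through $\PK\tJ(j,-)$ for some $j\in\tJ$.

\begin{theorem}[Theorem \ref{criterion}]\label{D}
The weighted limit $\wlim^W\colon\tFun(\tJ,\tCatK)\to\tCatK$ preserves weighted colimits if and only if the identity of $\PK W$ lies in the $\cK$-closure of the rank one endomorphisms.
In that case $\wlim^W$ is itself a colimit, with an explicit $\tCatK$-valued weight.
\end{theorem}

We call such a weight \emph{$\cK$-absolute}.
When the indexing $2$-category is a category $J$, these weights can be listed.
We may take $J$ to be idempotent complete, since idempotent completion changes neither the diagrams nor the weights.

\begin{theorem}[Theorem \ref{classification} and Corollary \ref{conical}]\label{E}
Let $J$ be a small idempotent complete category.
\begin{enumerate}
\item A weight $W\colon J\to\Cat$ with colimit $E$ is $\cK$-absolute if and only if $\PK(E)$ is dualizable in $\CatK$ and $\wlim^W\simeq\laxlim_E\circ\,\ell^*$ for some functor $\ell\colon E\to J$.
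\item The functors $\colim_J,\wlim_J\colon\CatK^J\to\CatK$ are equivalent if and only if there is a functor from a $\cK$-ambidextrous space to $J$ that is both cofinal and coinitial.
\end{enumerate}
\end{theorem}

\begin{remark}
That a limit commutes with all colimits exactly when it is a colimit for a dual weight is a classical principle of enriched category theory \cite{Str,KS}.
The new content of Theorem \ref{D} is that the closure condition suffices.
One step of its proof adapts Kelly's argument on well-pointed endofunctors \cite{Kel}.
Presheaves on bicategories that are lax colimits of representables, the analogues of the weights in Theorem \ref{E}(1), were studied by Walker \cite{Wal}.
Commutation of $\wlim_X$ with colimits is a form of Cnossen's twisted ambidexterity \cite{Cno}, and it can be strictly weaker than $\cK$-ambidexterity (Example \ref{twisted}).
\end{remark}

\begin{remark}
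The case of cocomplete categories is obtained by passing to a larger universe and letting $\cK$ consist of all small categories.
We do not know whether the criterion of Theorem \ref{D} is sufficient for $\tCatK$-valued weights that are not of the form $\PK W$, and we have no analogue of Theorem \ref{E}(1) for a general $2$-category $\tJ$.
\end{remark}

\subsection{Sketch of the Proof}

\begin{enumerate}
\item Theorem \ref{D}:
There is an assembly map from the dual weighted colimit to the limit, and it is enough to lift the identity of $\PK W$ along it.
After adjoining all colimits, the identity has a best approximation $e$.
The closure condition is then used twice: to show that $e$ is a lift, and to show that $e$ was present before colimits were adjoined.
\item Theorems \ref{C} and \ref{A}:
For the lax weight, endomorphisms are profunctors over $\Map_E$, and those of rank one are external products.
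This turns the criterion into a condition on $\Map_E$.
\item Theorem \ref{B}:
Following the strategy of Stefanich \cite{Ste} and Ben-Moshe \cite{BM}, we start from the $2$-category of spans and adjoin adjoints in each hom category.
Macpherson's universal property lets us do this for the maps in $S$ alone.
\item Theorem \ref{E}:
Applying $\wlim^W$ to diagrams that come from spaces produces the functor $\ell$.
\end{enumerate}

\section{The Proof}

Fix a small set $\cK$ of small categories.
The category $\CatK$ is presentably symmetric monoidal, and $\PK$ is a symmetric monoidal left adjoint \cite[\S4.8.1 and Lemma 4.8.4.2]{HA}.
The resulting action of $\Cat$ defines the $2$-category $\tCatK$, whose hom categories $\Fun_\cK(-,-)$ consist of the \emph{$\cK$-cocontinuous} functors.
It has all small weighted colimits, and all small weighted limits, the latter being computed in $\tCat$.

We use two descriptions from \cite[Proposition 5.3.6.2]{HTT}.
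First, $\PK(E)$ is the $\cK$-closure of the representables in the presheaf category $\PSh(E)$, so that $\PK(\pt)=\SK$.
Second, each $\CC\in\CatK$ has a fully faithful $\cK$-cocontinuous embedding into a presentable category $\widehat\CC$, such that colimit preserving functors from $\widehat\CC$ to a cocomplete category are the same as $\cK$-cocontinuous functors from $\CC$.
In particular, $\widehat{\PK(E)}\simeq\PSh(E)$.

For $x\in E$ we put $y_x=\Map_E(-,x)$ and $y^x=\Map_E(x,-)$.
If $A$ is a class of objects of $\CC$ and $c\in\CC$, then $A_{/c}\subset\CC_{/c}$ is the full subcategory of maps with source in $A$.

\subsection{Closures}

A $\cK$-cocontinuous functor carries the $\cK$-closure of a class into the $\cK$-closure of its image.
For example, $\PK(E)\subset\PSh(E)$ is closed under products with objects of $\SK$.
We need two more properties of closures.

\begin{lem}\label{closure}
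Let $\CC$ be a category with $\cK$-indexed colimits, and let $\langle A\rangle$ be the $\cK$-closure of a class $A$ of its objects.
\begin{enumerate}
\item For $c\in\CC$, the $\cK$-closure of $A_{/c}$ is $\langle A\rangle_{/c}$.
\item If $\chi\colon\CC\to\Spc$ is $\cK$-cocontinuous and $c\in\langle A\rangle$, then every point of $\chi(c)$ lifts along some map $a\to c$ with $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the projection $\CC_{/c}\to\CC$ creates colimits.
Hence $\langle A\rangle_{/c}$ is closed under $\cK$-indexed colimits, and so is the class of objects $b$ such that every map $b\to c$ lies in the closure of $A_{/c}$.
The latter class contains $A$.
For (2), the objects $c$ with the stated property include $A$.
They are closed under $\cK$-indexed colimits, because each point of a colimit of spaces comes from one of the terms.
\end{proof}

For a space $X$ and an object $b$ of a category $E$, part (1) restricts the usual descriptions of $\PSh(X)$ and $\PSh(E_{/b})$ to equivalences
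\begin{equation}\label{slices}
\PK(X)\simeq(\SK)_{/X},\qquad \PK(E_{/b})\simeq\PK(E)_{/y_b}.
\end{equation}
These are natural in $X$ and $b$, with maps acting on the right by post-composition.

\begin{lem}\label{terminal}
The category $\PK(X)$ has a terminal object if and only if $X\in\SK$.
If $X\in\SK$ and $Z\to X$ has fibers in $\SK$, then $Z\in\SK$.
\end{lem}

\begin{proof}
Since $\PK(X)$ contains the representables, a terminal object of it must be the terminal presheaf.
The first claim now follows from \eqref{slices}.
For the second, the colimit preserving functor $-\times_XZ\colon\Spc_{/X}\to\Spc$ sends the representables into $\SK$, and therefore sends $X\in\PK(X)$ into $\SK$.
\end{proof}

\subsection{Absolute Weights}

Fix a small $2$-category $\tJ$ and put $\tM=\tFun(\tJ,\tCatK)$.
Its hom categories $\Hom(U,F)$ have $\cK$-indexed colimits, computed pointwise and preserved by composition.
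For $j\in\tJ$ and a weight $W\colon\tJ\to\tCat$, set
\[
h_j=\PK\tJ(j,-),\qquad\oW=\PK W.
\]
We use the following standard facts of enriched category theory, for which see \cite{Hei}.
We have $\Hom(h_j,F)\simeq F(j)$ and $\Hom(\oW,F)\simeq\wlim^WF$.
The object $\oW$ is the $W$-weighted colimit of the $h_j$, and the $h_j$ generate $\tM$ under weighted colimits.
For $V\colon\tJ^\op\to\tCatK$ there is a colimit $V\otimes_\tJ F\in\tCatK$, characterized by
\[
\Fun_\cK(V\otimes_\tJ F,\CC)\simeq\Hom\bigl(F,\Fun_\cK(V(-),\CC)\bigr).
\]
It is $2$-functorial in $V$ and $F$, preserves weighted colimits in each, and satisfies $V\otimes_\tJ h_j\simeq V(j)$.
For $V=\PK V_0$ it is the colimit weighted by $V_0$.

\begin{lem}\label{generation}
The category $V\otimes_\tJ F$ is the $\cK$-closure of the objects $v\otimes x$ with $v\in V(j)$ and $x\in F(j)$.
In particular, a weighted colimit in $\tCatK$ is the $\cK$-closure of the images of its terms.
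Moreover, the $2$-functors $V\otimes_\tJ-$ and $-\otimes_\tJ F$ are $\cK$-cocontinuous on hom categories.
\end{lem}

\begin{proof}
The universal cocone factors through the closure, so the inclusion of the closure has a section and is an equivalence.
The last claim can then be checked after evaluation at the objects $v\otimes x$, where it holds because $\otimes$ is $\cK$-cocontinuous in each variable.
\end{proof}

For $U\in\tM$ define $U^\vee\colon\tJ^\op\to\tCatK$ by $U^\vee(j)=\Hom(U,h_j)$.
Composition induces the \emph{assembly map}
\[
c\colon U^\vee\otimes_\tJ F\longrightarrow\Hom(U,F),\qquad\phi\otimes x\longmapsto x\circ\phi.
\]
It is $2$-natural in $U$ and $F$, and by the Yoneda lemma it is an equivalence when $U$ or $F$ is one of the $h_j$.

\begin{thm}\label{criterion}
For a weight $W\colon\tJ\to\tCat$, the following are equivalent.
\begin{enumerate}
\item The assembly map $\oW^\vee\otimes_\tJ F\to\wlim^WF$ is an equivalence for every $F\in\tM$.
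\item The $2$-functor $\wlim^W\colon\tM\to\tCatK$ preserves weighted colimits.
\item For some $V\colon\tJ^\op\to\tCatK$, the functors underlying $V\otimes_\tJ-$ and $\wlim^W$ are equivalent.
\item The identity lies in the $\cK$-closure of the rank one objects of $\End(\oW)$.
\end{enumerate}
If $\tJ$ is a category and $W=\pt$, it is also equivalent to ask that $\wlim^W$ preserve ordinary colimits.
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (3).
Under (2), the category $\End(\oW)$ is the $W$-weighted colimit of the categories $\Hom(\oW,h_j)$, so (4) follows from Lemma \ref{generation}.
If $\tJ$ is a category and $W=\pt$, this is an ordinary colimit, which accounts for the last sentence.
Under (3), note that $v\otimes x\in V\otimes_\tJ\oW$ is in the image of the functor induced by $x\colon h_j\to\oW$.
By naturality it corresponds to a rank one endomorphism, and (4) again follows from Lemma \ref{generation}.

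It remains to deduce (1) from (4).
For $U\in\tM$, put $A(U)=U^\vee\otimes_\tJ\oW$ and $\widehat A(U)=\widehat{A(U)}$.
Let $B(U)$ be the category of natural transformations $U\to\PSh W$ with $\cK$-cocontinuous components.
It is locally small and cocomplete, and it contains $\Hom(U,\oW)$ as a full subcategory closed under $\cK$-indexed colimits.
The assembly map therefore extends to a colimit preserving functor
\[
\hat c\colon\widehat A(U)\longrightarrow B(U),
\]
which is $2$-natural in $U$.
For $U=h_j$ it is an equivalence, both sides being $\PSh(W(j))$.

Take $U=\oW$.
Since $\widehat A(\oW)$ is presentable, $\hat c$ has a right adjoint.
Let $e\in\widehat A(\oW)$ be its value at the inclusion $\iota\colon\oW\to\PSh W$.
Put $u=\hat c(e)$, and let $\varepsilon\colon u\to\iota$ be the counit.

\emph{Step 1: $\varepsilon$ is invertible.}
The components of $u$ and $\iota$ are $\cK$-cocontinuous, so it suffices to treat $\varepsilon_w\colon u(w)\to w$ for $w\in W(k)$ and $k\in\tJ$.
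As $w$ is a representable presheaf, the functor $f\mapsto\Map(w,f(w))$ on $\End(\oW)$ is $\cK$-cocontinuous.
By (4) and Lemma \ref{closure}(2), there are a rank one endomorphism
\[
f\colon\oW\xrightarrow{\ \phi\ }h_j\xrightarrow{\ x\ }\oW,
\]
a $2$-morphism $\beta\colon f\to\Id$, and a map $s\colon w\to f(w)$ with $\beta_ws\simeq\Id_w$.

View $x\in\oW(j)$ as an object of $\widehat A(h_j)\simeq B(h_j)$, and put $b=\phi^*x\in\widehat A(\oW)$.
Then $\hat c(b)\simeq\iota f$.
The map $\varepsilon x\colon ux\to\iota x$ in $B(h_j)$ lifts to a map $x^*e\to x$ in $\widehat A(h_j)$.
Applying $\phi^*$ gives
\[
\gamma\colon f^*e\to b\qquad\text{with}\qquad\hat c(\gamma)\simeq\varepsilon f.
\]
By adjunction, $\iota\beta\colon\hat c(b)\to\iota$ corresponds to a map $\tau\colon b\to e$.
Put $t=\hat c(\tau)\colon\iota f\to u$, so that $\varepsilon t\simeq\iota\beta$.

Now $\tau\gamma$ and $\beta^*$ are both maps $f^*e\to e$.
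Their adjuncts are $\iota\beta\circ\varepsilon f$ and $\varepsilon\circ u\beta$, which agree by the interchange law.
Hence $\tau\gamma\simeq\beta^*$, and applying $\hat c$ gives $t\circ\varepsilon f\simeq u\beta$.
Evaluating at $w$, we obtain
\[
\Id_{u(w)}\simeq u(\beta_w)\,u(s)\simeq t_w\,\varepsilon_{f(w)}\,u(s)\simeq t_w\,s\,\varepsilon_w,
\qquad
\varepsilon_w\,t_w\,s\simeq\beta_ws\simeq\Id_w.
\]
Thus $t_ws$ is inverse to $\varepsilon_w$.

\emph{Step 2: $e$ lies in $A(\oW)$.}
For $a\in\widehat A(\oW)$, consider the functor $\End(\oW)\to\widehat A(\oW)$ given by $f\mapsto f^*a$.
It is $\cK$-cocontinuous for $a\in A(\oW)$ by Lemma \ref{generation}, and hence for all $a$, by taking colimits.
So the endomorphisms $f$ with $f^*e\in A(\oW)$ are closed under $\cK$-indexed colimits.

They include every rank one endomorphism $f=x\phi$.
Indeed, $x^*e\in\widehat A(h_j)\simeq\PSh(W(j))$ is the object $u(x)$, which is $x$ by Step 1.
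Hence $x^*e\in A(h_j)$, and $f^*e\simeq\phi^*x^*e\in A(\oW)$.
By (4) they include the identity.
Therefore $e\in A(\oW)$, and $c(e)\simeq\Id$ by Step 1.

\emph{Step 3: conclusion.}
By the Yoneda lemma, $e$ determines a $2$-natural transformation
\[
\sigma\colon\Hom(\oW,F)\longrightarrow\oW^\vee\otimes_\tJ F,\qquad g\longmapsto g_*e,
\]
with $c\sigma\simeq\Id$.
Its components are $\cK$-cocontinuous by Lemma \ref{generation}.
For $F=h_j$ the map $c$ is invertible, and so $\sigma$ is too.
Thus $\sigma c$ is an endomorphism of the $2$-functor $\oW^\vee\otimes_\tJ-$ that is invertible at every $h_j$.
This $2$-functor preserves weighted colimits, so $\sigma c$ is invertible everywhere, and hence so is $c$.
\end{proof}

\subsection{The Lax Case}

Let $E$ be a small category.
The lax limit of $F\colon E\to\CatK$ is its limit weighted by $L\colon b\mapsto E_{/b}$.
Its lax colimit is weighted by $b\mapsto(E_{b/})^\op$.
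These are the conventions of \cite{CDW}.

We write $\int F$ for the cocartesian fibration classified by a diagram $F$.
For any functor $\ell\colon E\to J$, the projection $E\times_JJ^{[1]}\to J$ is the free cocartesian fibration on $\ell$ \cite[Theorem 4.5]{GHN}.
In particular, $\laxlim_EF$ is the category of sections of $\int F\to E$.

\begin{lem}\label{limit-slices}
Let $\cX$ be a presheaf category and $\cX_0\subset\cX$ a small full subcategory closed under $\cK$-indexed colimits.
\begin{enumerate}
\item For $G\colon E\to\cX$, we have $\laxlim_E(\cX_0)_{/G(-)}\simeq\Fun(E,\cX_0)_{/G}$.
\item Let $W\colon J\to\Cat$ be a weight on a category, with colimit $E$, and let $J\xleftarrow{p}\int W\xrightarrow{q}E$ be the canonical functors.
For $G\colon J\to\cX$, we have $\wlim^W(\cX_0)_{/G(-)}\simeq\Fun(E,\cX_0)_{/q_*p^*G}$.
\end{enumerate}
Both equivalences are natural in $G$.
\end{lem}

\begin{proof}
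The cocartesian fibration classified by $(\cX_0)_{/G(-)}$ has as objects the pairs $(j,\,x\to G(j))$ with $x\in\cX_0$.
An edge is cocartesian exactly when its image in $\cX_0$ is invertible.
Taking sections gives (1).
In (2), the weighted limit is the category of maps of cocartesian fibrations out of $\int W$.
Such a map consists of a functor $\int W\to\cX_0$ inverting the cocartesian edges, with a transformation to $p^*G$.
Since $q$ is the localization at these edges \cite[Corollary 3.3.4.3]{HTT}, this amounts to a functor $M\colon E\to\cX_0$ with a map $q^*M\to p^*G$.
\end{proof}

Put $D=\Fun(E,\SK)$ and $H=\Map_E\in\PSh(E\times E^\op)$.
For $N\in\PSh(E)$ and $d\colon E\to\Spc$, write $N\boxtimes d$ for the functor $(a,b)\mapsto N(a)\times d(b)$.
The representable presheaves on $E\times E^\op$ are the $y_x\boxtimes y^z$, and maps $y_x\boxtimes d\to H$ correspond to maps $d\to y^x$.

\begin{defn}
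We say that $E$ is \emph{$\cK$-dualizable} if $H$ lies in the $\cK$-closure of the objects $y_x\boxtimes d$ with $x\in E$ and $d\in D$.
\end{defn}

\begin{prop}\label{dualizable}
The following are equivalent.
\begin{enumerate}
\item $E$ is $\cK$-dualizable.
\item $E$ is $\cK$-absolute as a weight on the point.
\item $\PK(E)$ is a dualizable object of $\CatK$.
\item The lax weight $L$ is $\cK$-absolute.
\end{enumerate}
If they hold, then each $y^x$ is a retract of an object of $D$.
\end{prop}

\begin{proof}
For the weight $E$ on the point, the endomorphism category is $\Fun(E,\PK(E))$, and the identity is $H$.
The rank one objects are the $N\boxtimes d$ with $N\in\PK(E)$ and $d\in D$, and they have the same closure as the $y_x\boxtimes d$.
The assembly map is $\Fun_\cK(\PK(E),\SK)\otimes\CC\to\Fun_\cK(\PK(E),\CC)$, which is invertible for all $\CC$ exactly when $\PK(E)$ is dualizable.
So Theorem \ref{criterion} shows that (1), (2) and (3) are equivalent.

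For the lax weight, \eqref{slices} gives $\overline L\simeq\PK(E)_{/y_{(-)}}$ and $h_x\simeq(\SK)_{/y^x(-)}$.
By Lemma \ref{limit-slices}(1),
\begin{equation}\label{dual-weight}
\End(\overline L)\simeq\Fun(E,\PK(E))_{/H},\qquad\overline L^\vee(x)\simeq D_{/y^x},
\end{equation}
and the identity corresponds to $\Id\colon H\to H$.
The map $h_x\to\overline L$ classified by $\Id_x\in L(x)$ is induced by $y_x\times-\colon\Spc\to\PSh(E)$ and composition in $E$.
It therefore sends $d\to y^x$ to the corresponding map $y_x\boxtimes d\to H$.
The map $h_b\to\overline L$ classified by an object $x\to b$ of $L(b)$ factors through this one, and such objects generate $\overline L(b)$.
Hence the rank one endomorphisms have the same closure as the maps $y_x\boxtimes d\to H$ with $d\in D$.
By Lemma \ref{closure}(1) and Theorem \ref{criterion}, (4) is equivalent to (1).

Finally, assume (1).
By Lemma \ref{closure}(2), the point $\Id_x\in H(x,x)$ lifts along some map $y_z\boxtimes d\to H$ with $d\in D$.
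This gives $\beta\colon d\to y^z$, $\xi\in d(x)$ and $g\colon x\to z$ with $\beta(\xi)\circ g\simeq\Id_x$.
So the composite $y^x\xrightarrow{\xi}d\xrightarrow{\beta}y^z\xrightarrow{g^*}y^x$ is the identity.
\end{proof}

\begin{thm}\label{lax}
If $E$ is $\cK$-smooth and $\cK$-proper, there is a canonical equivalence of $2$-functors $\laxcolim_E\simeq\laxlim_E$.
Conversely, if the underlying functors $\CatK^E\to\CatK$ are equivalent, then $E$ is $\cK$-smooth and $\cK$-proper.
\end{thm}

\begin{proof}
Suppose that $E$ is smooth and proper.
Properness says that $y^z\in D$ for all $z$.
Hence $\PK(E^\op)\subset D$, and smoothness implies that $E$ is $\cK$-dualizable.
For $d\in D$, the colimit preserving functor
\[
\PSh(E\times E^\op)\longrightarrow\Fun(E,\Spc),\qquad N\longmapsto\int^{a}d(a)\times N(a,-)
\]
sends $H$ to $d$, and sends $y_x\boxtimes y^z$ to $d(x)\times y^z\in\PK(E^\op)$.
By smoothness $d\in\PK(E^\op)$, so $D=\PK(E^\op)$.
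Now \eqref{dual-weight} and \eqref{slices} give
\[
\overline L^\vee(x)\simeq\PK(E^\op)_{/y^x}\simeq\PK((E_{x/})^\op),
\]
naturally in $x$.
The source of the assembly map is thus the lax colimit, and the assembly map is invertible by Proposition \ref{dualizable}.

Conversely, let $\theta\colon\laxcolim_E\to\laxlim_E$ be an equivalence of functors.
By Theorem \ref{criterion}(3) the weight $L$ is $\cK$-absolute, so $E$ is $\cK$-dualizable.
Evaluating $\theta$ at $h_x$ gives equivalences
\[
\theta_x\colon\PK((E_{x/})^\op)\xrightarrow{\ \sim\ }D_{/y^x},
\]
natural in $x$.
The source has the terminal object $\Id_x$, and we let $\pi\colon t\to y^x$ be its image.
By Proposition \ref{dualizable}, some object $d\to y^x$ of $D_{/y^x}$ has a section.
This object maps to $t$, so $\pi$ has a section $s$.
Then $s\pi$ is an endomorphism of the terminal object $t$, so it is the identity.
Hence $y^x\simeq t\in D$, and $E$ is proper.

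We have shown that $\theta_x$ sends $\Id_x$ to the identity of $y^x$.
By naturality it sends each $x\to z$ to the induced map $y^z\to y^x$.
These objects therefore generate $D_{/y^x}$ under $\cK$-indexed colimits, so any $d\in D$ admitting a map to $y^x$ lies in $\PK(E^\op)$.
By Lemma \ref{closure}(1), $H$ lies in the closure of those $y_x\boxtimes d$ with $d\in D$ that admit a map to $H$.
All of these lie in $\PK(E\times E^\op)$, so $E$ is smooth.
\end{proof}

\begin{example}
The presheaf $H$ is a colimit of representables indexed by its category of elements, the twisted arrow category of $E$.
So $E$ is $\cK$-smooth whenever that category belongs to $\cK$.
For instance, lax limits and lax colimits over finite posets agree for categories with finite colimits.
\end{example}

\subsection{Lifting to Iterated Spans}

Let $\cX$ be a category with pullbacks and $S$ a wide subcategory stable under base change.
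We write $\Spanoh(\cX;S)$ for the $2$-category of spans in $\cX$ with backward leg in $S$, whose $2$-morphisms are all maps of spans.
We omit $S$ when it is all of $\cX$.

\begin{thm}[{Macpherson \cite{Mac}; see also \cite[Theorem 2.2.7]{EH}}]\label{universal}
For a $2$-category $\tA$, restriction identifies the space of $2$-functors $\Spanoh(\cX;S)\to\tA$ with the subspace of those functors $\cX\to\tA$ such that:
\begin{enumerate}
\item every map in $S$ is sent to a left adjoint;
\item the pullback square of a map in $S$ along any map is sent to a square whose Beck--Chevalley map, formed with the right adjoints from (1), is invertible.
\end{enumerate}
In particular, $\cX\to\Spanoh(\cX;S)$ is an epimorphism of $2$-categories.
\end{thm}

The $3$-category $\Spanth(\Spc)$ of \cite{Hau18,Ste} has hom $2$-categories $\Spanoh(\Spc_{/X\times Y})$.
It receives a functor from $\Spanoh(\Spc)$, given on homs by the inclusions of $\Spc_{/X\times Y}$ \cite[\S4]{Ste}.
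For $S\subset\Spc$ as above, $\Spanth(\Spc;S)$ is the sub-$3$-category with homs $\Spanoh(\Spc_{/X\times Y};S)$.
These are closed under composition, since a fiber product of two maps in $S$ is a composite of their base changes.
By Lemma \ref{terminal}, the maps with fibers in $\SK$ are an example of such an $S$.

The next lemma reduces our extension problem to the homs.

\begin{lem}\label{homwise}
Let $i\colon\tB\to\tB'$ be a $3$-functor that is the identity on objects and an epimorphism on each hom $2$-category.
A $3$-functor $\Phi\colon\tB\to\tA$ extends along $i$ if and only if each $\tB(X,Y)\to\tA(\Phi X,\Phi Y)$ extends to $\tB'(X,Y)$.
The extension is then unique.
\end{lem}

\begin{proof}
Regard $3$-categories as Segal objects in $2$-categories \cite[\S7]{Hau15}, so that
\[
\tB_n=\colim_{X_0,\dots,X_n}\tB(X_0,X_1)\times\dots\times\tB(X_{n-1},X_n).
\]
Epimorphisms of $2$-categories are closed under colimits and, by cartesian closedness, under finite products.
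So each $i_n$ is an epimorphism, and $i$ is an epimorphism of simplicial objects.
This gives uniqueness.
A map extends along an epimorphism exactly when the pushout of the epimorphism along that map is invertible, and this can be tested in each degree $n$.
By uniqueness of extensions, $\Phi_n$ extends as soon as its restriction to each term of the colimit does.
There we take the product of the given extensions.
\end{proof}

For a map of spaces $g\colon Z\to T$, the $2$-functor $g^*\colon\tCatK^T\to\tCatK^Z$ has a left adjoint $g_!$, given by colimits over the fibers $Z_t$.
It satisfies base change.
As in \cite{BM}, the dual form of Theorem \ref{universal} then provides a unique extension of $\tCatK^{(-)}$ to
\[
\Phi\colon\Spanoh(\Spc)\longrightarrow\tCat_2.
\]
Regard $g$ as a $2$-morphism from the span $T\leftarrow Z\to T$ to the identity span.
This is the counit of the adjunction between the forward and backward spans of $g$ \cite[Proposition 3.3.1]{Ste}, so $\Phi$ sends it to the counit $c_g\colon g_!g^*\to\Id$.

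\begin{lem}\label{counit}
The counit $c_g$ is a left adjoint in $\tEnd(\tCatK^T)$ if and only if the fibers of $g$ lie in $\SK$.
\end{lem}

\begin{proof}
Let $\mathbf 1$ be the unit of $\CatK^T$.
By \eqref{slices}, the value of $c_g(\mathbf 1)$ at $t\in T$ is the forgetful functor $(\SK)_{/Z_t}\to\SK$.
If it has a right adjoint, then its source has a terminal object, and $Z_t\in\SK$ by Lemma \ref{terminal}.

Conversely, if $Z_t\in\SK$, then $-\times Z_t$ is a $\cK$-cocontinuous right adjoint.
As $T$ is a space, adjoints in $\tCatK^T$ are detected pointwise, so $c_g(\mathbf 1)$ is a left adjoint.
The tensor product of $\CatK$ preserves colimits in each variable, so $g_!$ satisfies the projection formula, and $g_!\dashv g^*$ is an adjunction of $\CatK^T$-modules.
Hence $c_g$ is the image of $c_g(\mathbf 1)$ under the $2$-functor $\tCatK^T\to\tEnd(\tCatK^T)$ given by $G\mapsto G\otimes-$.
It is therefore a left adjoint.
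\end{proof}

\begin{thm}\label{spans}
Let $S\subset\Spc$ be a wide subcategory stable under base change.
The functor $\tCatK^{(-)}$ extends to a $3$-functor $\Spanth(\Spc;S)\to\tCat_2$ if and only if all maps in $S$ have fibers in $\SK$.
The extension is then unique.
\end{thm}

\begin{proof}
Any extension restricts to $\Phi$.
A map $g\colon Z\to T$ in $S$ is a left adjoint in the endomorphism $2$-category of $T\in\Spanth(\Spc;S)$.
So if an extension exists, then $c_g$ is a left adjoint, and Lemma \ref{counit} shows that the condition is necessary.

Now assume the condition.
By Lemma \ref{homwise}, it suffices to check (1) and (2) of Theorem \ref{universal} for each of the functors
\[
\Phi\colon\Spc_{/X\times Y}\longrightarrow\tFun(\tCatK^X,\tCatK^Y).
\]
Consider maps $g\colon Z\to T$ and $g'\colon Z'\to T$ over $X\times Y$, with $g\in S$.
Their pullback square is obtained from the corresponding square of spans from $T$ to $T$ by whiskering with $X\leftarrow T=T$ and $T=T\to Y$.
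Whiskering in $\tCat_2$ preserves adjunctions and Beck--Chevalley maps.
We may thus assume that $X=Y=T$ and that the final vertex of the square is the identity span.

Then $\Phi(g)=c_g$ is a left adjoint by Lemma \ref{counit}, which is (1).
The pullback square is the interchange square of the $2$-morphisms $g$ and $g'$, as spans compose by fiber product over $T$.
So $\Phi$ sends it to the image, under the composition $2$-functor
\[
\tEnd(\tCatK^T)\times\tEnd(\tCatK^T)\longrightarrow\tEnd(\tCatK^T),
\]
of the square formed by $c_g$ in the first factor and $c_{g'}$ in the second.
In a product of $2$-categories, the square formed by a left adjoint in one factor and any morphism in the other has an invertible Beck--Chevalley map.
This gives (2).
\end{proof}

\begin{remark}
Let $\cK_0\subset\Spc$ be a full subcategory containing the point and closed under pullbacks.
Then $\tCatK^{(-)}$ extends to $\Spanth(\cK_0)$ if and only if $\cK_0\subset\SK$.
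Sufficiency follows from Theorem \ref{spans} by restriction, and necessity from Lemma \ref{counit} applied to the maps $X\to\pt$.
\end{remark}

\subsection{Consequences}

Over a space $X$, both lax weights are constant at the point, so lax limits and colimits are the ordinary ones.
We identify $\Fun(X,\Spc)$ with $\Spc_{/X}$.
Then $y^x$ becomes the map $x\colon\pt\to X$, and $D=\Fun(X,\SK)$ consists of the maps with fibers in $\SK$.

\begin{thm}\label{spaces}
For a space $X$, the following are equivalent.
\begin{enumerate}
\item The functors $\colim_X,\wlim_X\colon\CatK^X\to\CatK$ are equivalent.
\item For every $F\colon X\to\CatK$, the categories $\colim_XF$ and $\wlim_XF$ are equivalent.
\item $X$ and its path spaces lie in $\SK$.
\end{enumerate}
\end{thm}

\begin{proof}
The presheaf $H$ is the diagonal $X\to X\times X$.
By \eqref{slices}, $X$ is $\cK$-smooth exactly when $X\in\SK$.
So (3) implies (1) by Theorem \ref{lax}, and (1) clearly implies (2).

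Assume (2).
The constant diagram on $\SK$ gives $\PK(X)\simeq\SK^X$.
This category has a terminal object, so $X\in\SK$ by Lemma \ref{terminal}.
The diagram $h_x$ gives $\SK\simeq D_{/y^x}$ by \eqref{dual-weight}.
The right-hand side is the full subcategory
\[
\{Z\in\Spc\mid Z\times\Map_X(x,x')\in\SK\text{ for all }x'\in X\},
\]
which therefore has a terminal object $Z$.
Since $\Map(Z,Z)$ is contractible, $Z$ is empty or contractible.
If it were empty, this subcategory would be $\{\emptyset\}$.
Its defining condition would give $\emptyset\in\SK$, so $\SK$ would have two non-isomorphic objects, contradicting $\SK\simeq D_{/y^x}$.
Hence $Z\simeq\pt$, and all the spaces $\Map_X(x,x')$ lie in $\SK$.
\end{proof}

We now show that lax limits account for all absolute weights on a category.

\begin{thm}\label{classification}
Let $J$ be a small idempotent complete category, and let $W\colon J\to\Cat$ have colimit $E$.
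Then $W$ is $\cK$-absolute if and only if $E$ is $\cK$-dualizable and there are a functor $\ell\colon E\to J$ and a $2$-natural equivalence $\wlim^WF\simeq\laxlim_E(F\ell)$.
\end{thm}

\begin{proof}
Restriction along $\ell$ preserves weighted colimits, so the condition is sufficient by Proposition \ref{dualizable}.

Suppose that $W$ is $\cK$-absolute.
On constant diagrams $\wlim^W$ is $\Fun(E,-)$.
This $2$-functor thus preserves weighted colimits, and $E$ is $\cK$-dualizable by Proposition \ref{dualizable}.
With $p$ and $q$ as in Lemma \ref{limit-slices}, consider the adjunction
\[
\Lambda=p_!q^*\colon\Fun(E,\Spc)\rightleftarrows\Fun(J,\Spc)\colon q_*p^*=R.
\]
That lemma and \eqref{slices} give $\wlim^W\PK G\simeq D_{/RG}$, naturally in $G\colon J\to\Spc$.

Fix $x\in E$ and put $G=\Lambda y^x$.
We claim that $G$ is corepresentable.
It is a colimit of functors $y^j$, and this colimit is preserved by $\PK$ and by $\wlim^W$.
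By Lemma \ref{generation}, $D_{/RG}$ is the $\cK$-closure of the objects of the form $d'\to Ry^j\to RG$, where the second map is induced by a map $y^j\to G$.
Let $\chi\colon D_{/RG}\to\Spc$ send an object to the space of lifts of the unit $y^x\to RG$ to it.
This functor is $\cK$-cocontinuous, since colimits of spaces are universal.
By Proposition \ref{dualizable} there is a retraction $d\to y^x$ with $d\in D$, and $\chi$ is non-empty on $d\to y^x\to RG$.
By Lemma \ref{closure}(2), the unit therefore factors through some $Ry^j\to RG$.
By adjunction, the identity of $G$ factors through $y^j$.
The claim follows, as $J$ is idempotent complete.

So $\Lambda y^x\simeq y^{\ell(x)}$ for a functor $\ell\colon E\to J$, and $R\simeq\ell^*$.
By the Yoneda lemma, the counit $q^*\ell^*\to p^*$ is induced by a transformation $\eta\colon\ell q\to p$.
The functor
\[
(q,\eta)\colon\textstyle\int W\longrightarrow E\times_JJ^{[1]}
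\]
is a map of cocartesian fibrations over $J$, because $q$ inverts the cocartesian edges.
Its target is the free cocartesian fibration on $\ell$, so restriction along it gives a $2$-natural map
\[
\laxlim_E(F\ell)\longrightarrow\wlim^WF.
\]
For $F=\PK G$, in terms of Lemma \ref{limit-slices}, this map sends $d\to\ell^*G$ to the composite $q^*d\to q^*\ell^*G\to p^*G$.
By the choice of $\eta$, this is the equivalence $D_{/\ell^*G}\simeq D_{/RG}$.
In particular the map is invertible at every $h_j=\PK y^j$.
Both sides preserve weighted colimits, so it is invertible for all $F$.
\end{proof}

\begin{cor}\label{conical}
Let $J$ be a small idempotent complete category, and let $q\colon J\to X$ be its localization at all morphisms.
\begin{enumerate}
\item The functor $\wlim_J\colon\CatK^J\to\CatK$ preserves colimits if and only if $q$ has a left adjoint and $X$ is $\cK$-dualizable.
\item The functors $\wlim_J$ and $\colim_J$ are equivalent if and only if some functor from a $\cK$-ambidextrous space to $J$ is both cofinal and coinitial.
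\end{enumerate}
\end{cor}

\begin{proof}
If $\wlim_J$ preserves colimits, then $W=\pt$ is $\cK$-absolute by Theorem \ref{criterion}, and Theorem \ref{classification} applies with $E=X$ and $p=\Id$.
Its proof shows that $\Map_X(x,q(-))\simeq\Lambda y^x\simeq y^{\ell(x)}$, that is, $\ell\dashv q$.
Conversely, a left adjoint $\ell$ is coinitial, so $\wlim_J\simeq\wlim_X\circ\,\ell^*$.
This proves (1).

The condition in (2) is clearly sufficient.
Suppose that $\wlim_J\simeq\colim_J$, and let $\ell$ be the left adjoint given by (1).
Fix $j\in J$, and let $Y=X\times_JJ_{j/}$, which is the space over $X$ corresponding to $\ell^*y^j$.
Evaluating the two functors at $h_j$ gives $D_{/Y}\simeq\SK$.
So $D_{/Y}$ has a terminal object $t$, and is the $\cK$-closure of $t$.
As in the proof of Theorem \ref{spaces}, $Y$ is non-empty, since otherwise $\emptyset\in\SK$ and $\SK\simeq\pt$.

Let $\xi\colon\pt\to Y$ be any point, viewed as an object of $\Spc_{/Y}$.
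By Proposition \ref{dualizable}, it is a retract of some $d\in D_{/Y}$.
As $d$ is non-empty, Lemma \ref{closure}(2) provides a map $t\to d$.
We get maps $t\to d\to\xi$ and $\xi\to d\to t$ over $Y$, and their composite $t\to t$ is the identity.
Thus $t$ is a retract of a point, and $t\simeq\xi$ over $Y$.
Since $\xi$ was arbitrary, $Y$ is connected, and its loop space $\Map_{/Y}(t,t)$ is contractible.
So $Y\simeq\pt$ for every $j$, and $\ell$ is cofinal \cite[Theorem 4.1.3.1]{HTT}.

Finally, $q\ell\simeq\Id$, so every diagram on $X$ is restricted from $J$.
Its limit and colimit therefore agree, and $X$ is $\cK$-ambidextrous by Theorem \ref{spaces}.
\end{proof}

It remains to compare the two conditions on a space that appear in this corollary.
For the weight $\pt$ on $X$, the endomorphism category is $D\subset\Spc_{/X}$, and the identity is its terminal object $X$.
The rank one endomorphisms have the same closure as the images of the forgetful functors $D_{/y^x}\to D$.
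So $X$ is $\cK$-dualizable exactly when $X\in\Spc_{/X}$ lies in the $\cK$-closure of the maps $Z\to\pt\to X$ with fibers in $\SK$.

\begin{prop}
If $\SK\subset\Spc$ is closed under retracts, then $\wlim_X\colon\CatK^X\to\CatK$ preserves colimits if and only if $X$ is $\cK$-ambidextrous.
\end{prop}

\begin{proof}
If $\wlim_X$ preserves colimits, then $X$ is $\cK$-dualizable, and its path spaces lie in $\SK$ by the last claim of Proposition \ref{dualizable}.
If $Z\to\pt\xrightarrow{x}X$ has fibers in $\SK$, then $Z\in\SK$, being a retract of the fiber $Z\times\Omega_xX$.
By the description above, $X\in\SK$.
The converse is clear.
\end{proof}

The hypothesis on retracts cannot be dropped.

\begin{example}\label{twisted}
Let $\cK$ consist of $\BB C_4$ and a four-element set, and let $X=\BB C_2$.
In $\Spc_{/X}$, the object $X$ is the $\BB C_4$-indexed colimit of the fibers of $\BB C_2\to\BB C_4$.
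Each fiber is a two-element set, whose map to $X$ factors through the point and has four-element fibers.
Hence $X$ is $\cK$-dualizable, and $\wlim_X$ preserves colimits.

On the other hand, consider the finite groupoids whose homotopy cardinality lies in $\mathbb{Z}[1/2]$ and is congruent to $1$ modulo $3$.
They include the point and are closed under $\cK$-indexed colimits, which either add four cardinalities or divide one by four.
So they include all of $\SK$.
The cardinality of $\BB C_2$ is $1/2\equiv2$, so $X\notin\SK$.
By Theorem \ref{spaces}, $\wlim_X$ is not equivalent to $\colim_X$.
\end{example}

\end{document}
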